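\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs,slashed,enumitem}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loh}{\textsc{Lohengrin}}

\title{Dark Bremsstrahlung at LDMX and LOHENGRIN\\ to All Orders in $Z\alpha$ and without a Compton Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Current dark photon signal predictions for LDMX and \Loh{} keep one photon exchange with the target, although $Z\alpha=0.54$ for tungsten. They also neglect emission from the nucleus, assuming that it is damped at large virtuality. We lift both restrictions. For emission from the electron, we derive the high-energy distribution of the recoil electron in energy and transverse momentum in closed form, to all orders in $Z\alpha$, with both particle masses and atomic screening. For the energy spectrum we add the first power correction in the inverse recoil energy. A convexity argument bounds the leading-power Coulomb correction from both sides for any nuclear charge profile. In the \Loh{} signal region, multi-photon exchange lowers the signal by about $7\%$ for masses of $1$--$30$~MeV. Together with screening, the reduction from the unscreened one-photon result is $30\%$ at $1$~MeV and $10\%$ at $10$~MeV. For emission from the nucleus, the optical theorem shows that the forward amplitude is not damped: it is about fifty times the Born term. Using photoabsorption data and smoothness in the photon virtualities below the two-pion threshold, we nevertheless limit its effect on the \Loh{} signal, including interference, to about $0.1\%$ at $10$~MeV and $2\%$ at $100$~MeV.
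\end{abstract}

\section{Introduction}
\label{sec:intro}

Thermal dark matter below the GeV scale needs a light mediator, and the kinetically mixed dark photon $A'$~\cite{Holdom} is the standard candidate. LDMX~\cite{LDMX}, DarkSHINE~\cite{DarkSHINE} and \Loh~\cite{Lohengrin} will search for it by sending electrons of a few GeV through thin tungsten targets. The $A'$ is not detected. The signature is a single recoil electron that has lost most of its energy, so the distribution of this electron is the quantity that theory must supply.

Calculations have progressed from the Weizs\"acker-Williams approximation~\cite{BEST} to exact tree-level kinematics~\cite{LiuMiller}. The most complete treatment is due to Sch\"urmann, Dreiner and Gauld~\cite{SDG}, who collect the real emission processes through $\mathcal O(\alpha^3\eps^2)$, with $\eps$ the kinetic mixing parameter. They conclude that coherent Bethe-Heitler (BH) scattering describes the signal for masses of $1$--$100$~MeV. Two questions remain open in that analysis.

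The first is multi-photon exchange. Each further photon exchanged with the nucleus costs a factor $Z\alpha$, which is not small. The second is virtual Compton scattering (VCS), in which the nucleus emits the $A'$. Ref.~\cite{SDG} sets this amplitude to zero once the invariant mass of the nucleus and the $A'$ exceeds the nuclear mass by $1$~MeV. This removes coherent VCS in the whole mass range, and the conclusion is therefore stated under the assumption that large virtualities are damped. The later \textit{ab initio} study of Gray and Scalesi~\cite{GrayScalesi} also uses one-photon exchange and relies on Ref.~\cite{SDG} to drop VCS. Neither work includes atomic screening, which is present in Ref.~\cite{BEST}.

For ordinary bremsstrahlung, the sum over exchanged photons goes back to Bethe and Maximon~\cite{BM,OMW}. The work closest to ours is that of Lee, Milstein, Strakhovenko and Schwarz~\cite{LMSS}, who treat real photons in a screened field and obtain the first power correction. We adopt their matching of two momentum regions and their Green's function. The Born recoil distribution for real photons is also known~\cite{MKP}. We use the light-front dipole method~\cite{BKS,BHQ,KST,Zakharov}, which covers massive vectors when the formation length exceeds the range of the field. That condition does not hold in the \Loh{} signal region. Coulomb effects involving virtual photons are studied in Refs.~\cite{IvanovMelnikov,Tuchin,KM}, and those of extended nuclei in Refs.~\cite{IvanovMelnikov,AndreevBugaev,Sandrock}. To our knowledge, the following results are new.
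\begin{enumerate}[label=(\alph*)]
\item For emission from the electron, to all orders in $Z\alpha$:
\begin{enumerate}[label=\arabic*.]
\item a closed form for the recoil distribution in massive vector emission, Eq.~\eqref{eq:recoil};
\item the energy spectrum with its first power correction, Eqs.~\eqref{eq:spectrum} and \eqref{eq:Pi};
\item a two-sided bound on the Coulomb correction for any nuclear profile, Eq.~\eqref{eq:bracket}.
\end{enumerate}
\item For emission from the nucleus: an upper limit with no cut on the virtuality, Eq.~\eqref{eq:vcsbound}. The cutoff of Ref.~\cite{SDG} gives only a lower limit on the VCS cross section.
\end{enumerate}

Sec.~\ref{sec:framework} derives the all-order amplitude. Sec.~\ref{sec:BH} evaluates the BH signal and Sec.~\ref{sec:VCS} treats VCS. We conclude in Sec.~\ref{sec:conclusions}, and App.~\ref{app:integrals} contains the momentum integrals. All numbers are direct evaluations of the formulas given; no simulation is used.

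\section{Calculational Framework}
\label{sec:framework}

\subsection{Kinematic Variables and Target}
\label{sec:kinematics}

The dark photon has mass $m$ and couples to the electromagnetic current with strength $\eps e$. The beam energy is $E$, the recoil energy is $E'=\xi E$, and the $A'$ carries $\omega=xE$ with $x=1-\xi$. The recoil energy of the nucleus is negligible. Bold symbols denote vectors transverse to the beam. The electron and the $A'$ have transverse momenta $\bm p$ and $\bm k$, and we define
\begin{equation}
\bm q=\bm p+\bm k,\qquad \bm P=x\bm p-\xi\bm k=\bm p-\xi\bm q ,
\end{equation}
\begin{equation}
\eta^2=\xi m^2+x^2m_e^2,\qquad D(\bm P)=P^2+\eta^2,\qquad q_z=\frac{D(\bm P)}{2xE'} .
\end{equation}
Here $q_z$ is the inverse formation length.

The target is a static spherical atom, in which the electron has potential energy $V(\bm b,z)$. The nucleus has radius $R$ and a bounded, non-negative charge density. Its field is screened at distances $1/\mu$. We write $a=Z\alpha$. Where an explicit screening function is needed we use a Yukawa form with $\mu=Z^{1/3}m_e/111$~\cite{BEST,Tsai}. For tungsten, $a=0.540$, $\mu=19.3$~keV and $R=6.8$~fm.

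We count $x$ as $\mathcal O(1)$ and $p$ as $\mathcal O(\eta)$, and expand in
\begin{equation}
\delta\equiv\eta/E'\ll1,\qquad \mu/\eta\ll1 .
\end{equation}
It follows that $q_z\ll\eta$. No expansion is made in $a$, $m/m_e$ or $q_z/\mu$. For example, \Loh{} with $E=3.2$~GeV, $E'=50$~MeV and $m=10$~MeV has $\eta=1.35$~MeV, $\delta=0.027$ and a minimal $q_z$ of $18$~keV. The last value is close to $\mu$, so screening is neither absent nor complete.

\subsection{(Squared) Amplitudes}
\label{sec:amplitudes}

At leading power in $\delta$, states evolve in $z$ with a helicity-conserving light-front Hamiltonian~\cite{BKS,Zakharov}. The one-electron wave function $\phi(\bm b,z)$ evolves with
\[
H_1=\frac{m_e^2-\nabla_b^2}{2E}+V(\bm b,z).
\]
In the two-particle state we place the electron at $\bm b+x\bm r$ and the $A'$ at $\bm b-\xi\bm r$. Its Hamiltonian is then $H_1+h+W$, where
\begin{equation}
h=\frac{\eta^2-\nabla_r^2}{2xE'},\qquad W=V(\bm b+x\bm r,z)-V(\bm b,z).
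\end{equation}
To first order in $\eps e$, the two-particle wave function obeys $i\partial_z\Phi=(H_1+h+W)\Phi+\Gamma\phi$, with $\Gamma$ the emission vertex.

The free light-front wave function is $\hat\Psi(\bm r)=-h^{-1}\Gamma$. We normalize its Fourier transform so that $\sum|\Psi|^2\,\d\xi\,\d^2P$ is the splitting probability. Summed over final and averaged over initial polarizations, it satisfies~\cite{BHQ,KST}
\begin{equation}
\sum\Psi(\bm P)\Psi^*(\bm P')=\frac{\eps^2\alpha}{2\pi^2x}\,
\frac{(1+\xi^2)\,\bm P\cdot\bm P'+B}{D(\bm P)D(\bm P')},\qquad B=x^4m_e^2+2\xi^2m^2 .
\label{eq:LFWF}
\end{equation}
The two terms in $B$ describe helicity flip and the longitudinal $A'$. Contact terms proportional to $\delta^2(\bm r)$ are omitted, since $W$ vanishes at $\bm r=0$.

Substituting $\Phi=\hat\Psi\phi+\Phi_1$ gives $i\partial_z\Phi_1=(H_1+h+W)\Phi_1+W\hat\Psi\phi$. The amplitude is therefore the overlap of $-iW\hat\Psi\phi$ with the distorted outgoing wave, integrated over $z$. At a transverse distance $b\gtrsim1/\eta$, the source $W$ extends over $|z|\sim b$. Over this length, transverse drift and diffraction are corrections of relative order $\delta$. Both electron waves can thus be taken in eikonal form:
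\begin{multline}
\mathcal M=-i\int\d z\,\d^2b\,\d^2r\;e^{iq_zz-i\bm q\cdot\bm b-i\bm P\cdot\bm r}\,\hat\Psi(\bm r)\,W\\
\times\exp\Big[-i\int_{-\infty}^z\!\d z'\,V(\bm b,z')-i\int_z^\infty\!\d z'\,V(\bm b+x\bm r,z')\Big].
\label{eq:Mfull}
\end{multline}
To evaluate this, we define
\begin{equation}
S(\bm b)=e^{i\chi(\bm b)},\quad \chi=-\int\d z\,V,\quad
\bm A(\bm q,q_z)=-i\int\d z\,\d^2b\;e^{iq_zz-i\bm q\cdot\bm b}\,S\,\nabla_bV .
\end{equation}
By symmetry $\bm A$ is parallel to $\bm q$. At $q_z=0$ it equals $i\bm q\,\mathcal T(\bm q)$, where $\mathcal T$ is the Fourier transform of $S-1$.

\paragraph{The region $q\gg q_z$.} The factor $e^{iq_zz}$ can be dropped. The integrand of Eq.~\eqref{eq:Mfull} is then a total derivative in $z$, and
\begin{align}
\mathcal M&=\int\d^2b\,\d^2r\;e^{-i\bm q\cdot\bm b-i\bm P\cdot\bm r}\,\hat\Psi(\bm r)\,[S(\bm b+x\bm r)-S(\bm b)]\label{eq:thin}\\
&=\mathcal T(\bm q)\,[\Psi(\bm P-x\bm q)-\Psi(\bm P)].\nonumber
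\end{align}

\paragraph{The region $q\ll\eta$.} Here $r\ll b$. We set $W=x\bm r\cdot\nabla_bV$ and replace the exponential by $S(\bm b)$. This gives $\mathcal M=ix\,\bm A\cdot\nabla_P\Psi$.

\medskip
The two regions overlap because $q_z\ll\eta$. Both are reproduced by
\[
\mathcal M=-i\,\frac{\bm A\cdot\bm q}{q^2}\,[\Psi(\bm p-\bm q)-\Psi(\bm p-\xi\bm q)],
\]
which is the massive counterpart of the amplitude in Refs.~\cite{OMW,LMSS}. The cross section is
\begin{equation}
\frac{\d\sigma}{\d\xi\,\d^2p}=\int\frac{\d^2q}{(2\pi)^2}\,\frac{|\bm A(\bm q,q_z)|^2}{q^2}\,K(\bm p,\bm q),
\label{eq:master}
\end{equation}
\begin{equation}
K=\frac{\eps^2\alpha x}{2\pi^2}\bigg[\frac{(1+\xi^2)\,q^2}{D_1D_2}-\xi(m^2+2m_e^2)\Big(\frac1{D_1}-\frac1{D_2}\Big)^2\bigg].
\label{eq:K}
\end{equation}
Here $D_i=D(\bm P_i)$, with $\bm P_1=\bm p-\bm q$ and $\bm P_2=\bm p-\xi\bm q$. Eq.~\eqref{eq:K} follows from Eq.~\eqref{eq:LFWF} and the identities
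\begin{gather*}
\Big(\frac{\bm P_1}{D_1}-\frac{\bm P_2}{D_2}\Big)^2=\frac{x^2q^2}{D_1D_2}-\eta^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2,\\
(1+\xi^2)\eta^2-B=\xi x^2(m^2+2m_e^2).
\end{gather*}

\subsection{The Coulomb Correction}
\label{sec:coulomb}

One-photon exchange corresponds to setting $S=1$ in $\bm A$, which defines $\bm A_{\rm B}$. The Coulomb correction $\sigma_{\rm C}=\sigma-\sigma_{\rm Born}$ is governed by $\Delta=(|\bm A|^2-|\bm A_{\rm B}|^2)/(2\pi)^2$. Since $|S|=1$, Parseval's theorem gives
\begin{equation}
\int\d^2q\;\Delta(\bm q,q_z)=0\qquad\text{for each fixed }q_z .
\label{eq:parseval}
\end{equation}
This step needs $R>0$, because both norms diverge for a point charge~\cite{LMSS}. We take $R\to0$ only at the end.

The function $\Delta$ is sensitive to $q_z$ and to screening only for $q\lesssim q_0\equiv(q_z^2+\mu^2)^{1/2}$. At larger $q$, that dependence is of relative order $q_0^2/q^2$ up to logarithms. By Eq.~\eqref{eq:parseval}, we may subtract from the integrand $\Delta\,K/q^2$ the same expression with $q_z$ and the azimuthal average of $K/q^2$ frozen at $q=0$. After azimuthal averaging, the subtracted integrand carries an extra factor $\mathcal O(q^2/\eta^2)$ at small $q$. The region $q\lesssim q_0$ is therefore suppressed by $q_0^2/\eta^2$. We can compute $\sigma_{\rm C}$ at $q_z=0$ and then remove the screening.

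At $q_z=0$, Parseval's theorem applied to $S(\bm b+\bm\rho)-S(\bm b)$ and to its Born term gives
\begin{equation}
\int\d^2q\,\frac{\Delta}{q^2}\,2(1-\cos\bm q\cdot\bm\rho)=-\Sigma(\rho),\qquad
\Sigma(\rho)\equiv\int\d^2b\;G\big(\chi(\bm b+\bm\rho)-\chi(\bm b)\big),
\label{eq:Sigma}
\end{equation}
with
\begin{equation}
G(u)=u^2-2(1-\cos u).
\end{equation}
Because $G(u)=\mathcal O(u^4)$, the integral $\Sigma$ converges without screening. Since $K$ vanishes at $\bm q=0$, we can write $K=\int\d^2\rho\,\hat K(\bm p,\bm\rho)\,(e^{i\bm q\cdot\bm\rho}-1)$, where $\hat K$ falls exponentially for $\rho\gg1/\eta$. Hence
\begin{equation}
\frac{\d\sigma_{\rm C}}{\d\xi\,\d^2p}=\frac12\int\d^2\rho\;\hat K(\bm p,\bm\rho)\,\Sigma(\rho).
\label{eq:Cdiff}
\end{equation}
For the spectrum, we integrate the square of Eq.~\eqref{eq:thin} over $\bm P$ and $\bm q$ and subtract the Born term:
\begin{gather}
\frac{\d\sigma_{\rm C}}{\d\xi}=-\int\d^2r\,w(r)\,\Sigma(xr),\label{eq:Cspec}\\
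w(r)=\frac{\eps^2\alpha}{2\pi^2x}\big[(1+\xi^2)\eta^2K_1^2(\eta r)+B\,K_0^2(\eta r)\big].\nonumber
\end{gather}
We will need the following moments of the modified Bessel functions, for $n=2,3,5$ respectively:
\begin{equation}
\int_0^\infty\!\d t\,t^nK_1^2=\frac{3\pi^2}{32},\ \frac23,\ \frac85,\qquad
\int_0^\infty\!\d t\,t^nK_0^2=\frac{\pi^2}{32},\ \frac13,\ \frac{16}{15}.
\label{eq:moments}
\end{equation}

\paragraph{Point charge.} For $\chi_{\rm pt}=-2a\ln b$, Eq.~\eqref{eq:Sigma} is the familiar Bethe-Maximon integral~\cite{Zakharov,LMSS}. To evaluate it, treat the vectors as complex numbers and substitute $\zeta=(b+\rho)/b=e^{v+i\varphi}$. Then $\d^2b=\rho^2\,\d v\,\d\varphi/[4(\cosh v-\cos\varphi)^2]$. Integrating over $\varphi$ and twice by parts in $v$ gives
\begin{equation}
\Sigma_{\rm pt}=\pi\rho^2\!\int_0^\infty\!\d v\,\frac{\cosh v}{\sinh^3v}\,G(2av)
=8\pi a^2\rho^2\!\int_0^\infty\!\d v\,\frac{1-\cos2av}{e^{2v}-1}=4\pi a^2f\rho^2,
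\label{eq:Sigmapt}
\end{equation}
where
\begin{equation}
f=\sum_{n\ge1}\frac{a^2}{n(n^2+a^2)}=0.282\quad\text{for tungsten}.
\end{equation}

\section{Emission from the Electron: Bethe-Heitler Scattering}
\label{sec:BH}

We first take $\eta R\ll1$, and drop this condition in Sec.~\ref{sec:extended}. The relevant scale is $\eta$, which is much smaller than $m$ for a heavy $A'$ and a soft recoil electron.

\subsection{Differential Signal Distributions}

Inserting Eq.~\eqref{eq:Sigmapt} into Eq.~\eqref{eq:Cdiff} gives $-2\pi a^2f\,\nabla_q^2K|_{q=0}$. With $D\equiv p^2+\eta^2$, this is
\begin{equation}
\frac{\d\sigma_{\rm C}}{\d\xi\,\d p^2}=-\frac{4\eps^2\alpha a^2x\,f}{D^2}\bigg[1+\xi^2-\frac{2\xi x^2(m^2+2m_e^2)\,p^2}{D^2}\bigg].
\label{eq:Cterm}
\end{equation}
This term does not depend on the screening function. It can be added directly to an existing Born calculation.

In the Born term, $|\bm A_{\rm B}|^2/(2\pi q)^2=4a^2/(q^2+q_0^2)^2$. The $\bm q$ integral is performed in App.~\ref{app:integrals}. Adding Eq.~\eqref{eq:Cterm}, we obtain the recoil distribution at leading power and to all orders in $Z\alpha$:
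\begin{equation}
\boxed{\;\frac{\d\sigma}{\d\xi\,\d p^2}=\frac{2\eps^2\alpha a^2x}{D^2}\bigg[(1+\xi^2)\,j_1-\frac{\xi(m^2+2m_e^2)}{D^2}\,j_2\bigg]\;}
\label{eq:recoil}
\end{equation}
where
\begin{align}
j_1&=\ell+\frac{2\xi}{x}\ln\xi+\frac{D}{\eta^2}\,Y,\label{eq:j1}\\
j_2&=2p^2\Big[x^2\ell-\frac{2\xi^2(3-\xi)}{x}\ln\xi-3+2\xi-3\xi^2\Big]+\frac{D^2}{\eta^2}\big(1+\xi^2-2\xi Y\big),\label{eq:j2}\\
\ell&=\ln\frac{D^2}{\eta^2\,[\mu^2+D^2/(2xE')^2]}-1-2f,\label{eq:ell}\\
Y&=\frac{y}{\sinh y},\qquad\cosh y=1+\frac{x^2D}{2\xi\eta^2}.\label{eq:Y}
\end{align}
The recoil angle is $\theta_e=p/E'$. The result contains the non-logarithmic terms that the Weizs\"acker-Williams method leaves undetermined.

\subsection{Integrated Signal Yield}

To integrate over angles, it is easiest to return to Eq.~\eqref{eq:master} and use $\bm P$ and $x\bm q$ as variables. Then $D_2=D(\bm P)$ and $D_1=D(\bm P-x\bm q)$. The $\bm q$ integrals become those of App.~\ref{app:integrals} at $\xi=0$ and fixed $\eta$, with $q_0$ replaced by $xq_0$. With $\ell'=\ell-2\ln x$, this amounts to
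\[
j_1\to\ell',\qquad j_2\to x^2\big[2P^2(\ell'-3)+D^2/\eta^2\big].
\]
We introduce
\begin{equation}
t=\frac{D}{\eta^2},\qquad c=\frac{\xi x^2(m^2+2m_e^2)}{\eta^2},\qquad s=\frac{\eta^2}{2xE'\mu},\qquad \mathcal N=1+\xi^2-\frac c3 .
\end{equation}
The terms without $\ell'$ integrate to zero, since $\int_1^\infty\d t\,[t^{-2}-6(t-1)t^{-4}]=0$. What remains is
\[
\frac{2\eps^2\alpha a^2x}{\eta^2}\int_1^\infty\!\d t\,\Big[\frac{1+\xi^2}{t^2}-\frac{2c(t-1)}{t^4}\Big]\Big[\ln\frac{\eta^2t^2}{x^2\mu^2(1+s^2t^2)}-1-2f\Big].
\]
One integration by parts reduces this to $h_n=\int_1^\infty\d t\,t^{-n}(1+s^2t^2)^{-1}$, namely
\begin{equation}
h_2=1-s\arctan\frac1s,\qquad h_3=\frac12-\frac{s^2}2\ln\Big(1+\frac1{s^2}\Big),\qquad h_4=\frac13-s^2h_2 .
\end{equation}
The spectrum is
\begin{equation}
\boxed{\;\frac{\d\sigma}{\d\xi}=\frac{2\eps^2\alpha a^2x}{\eta^2}\,\mathcal N\,\big[\Lambda-2f+\Pi\big]\;}
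\label{eq:spectrum}
\end{equation}
with
\begin{equation}
\Lambda=\ln\frac{\eta^2}{x^2\mu^2(1+s^2)}-1+\frac{2(1+\xi^2)h_2-c\,(2h_3-\frac43h_4)}{\mathcal N}.
\end{equation}
The term $\Pi$ vanishes at leading power and is derived in Sec.~\ref{sec:NLP}. Without screening, $\Lambda$ becomes
\begin{equation}
\Lambda_0=2\ln(2E'/\eta)-1 .
\end{equation}

Three known limits check Eq.~\eqref{eq:spectrum} at leading power.
\begin{itemize}
\item For $m=0$ one has $\mathcal N=x^2+\frac43\xi$. The limit $s\to\infty$ gives the Bethe-Maximon spectrum~\cite{BM}.
\item For $m=0$ and $s\to0$ it gives $\frac{4\eps^2\alpha a^2}{xm_e^2}\{(x^2+\frac43\xi)[\ln(183Z^{-1/3})-f]+\frac\xi9\}$, the complete-screening result~\cite{Tsai}.
\item For $m_e=0$ one has $\mathcal N=2(\xi+x^2/3)$, which reproduces the coefficient of the logarithm in Ref.~\cite{BEST}.
\end{itemize}

\subsection{First Power Correction}
\label{sec:NLP}

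\Loh{} selects recoil energies of only $25$--$75$~MeV, so the term of order $\delta$ is relevant. The Born cross section has no such term, as its expansion proceeds in squared angles and in $q_0^2/\eta^2$, up to logarithms. For the Coulomb correction we use two results of Ref.~\cite{LMSS}.

The first is their Eq.~(36), which writes the spectrum as an integral over two emission points $X_1$ and $X_2$. The integrand is the trace of two Green's functions $\mathcal D$ of the squared Dirac equation, at energies $E$ and $E'$, joined by the vertices $2e\cdot\hat p\pm\slashed k\slashed e$. Here $e$ is the polarization vector and $\hat p$ the kinetic momentum operator. These vertices are the anticommutators of $\slashed{\hat p}$ with $\slashed e\,e^{\mp ikX}$, so the representation also holds for $k^2=m^2$.

The second is the Coulomb Green's function with its first correction in $1/E$, given in their Eqs.~(37), (40) and (41). The relevant points lie on opposite sides of the nucleus, at distances $r_{1,2}\sim1/q_z$. Let $d$ be their separation, $\bm b$ the impact parameter of the line joining them, and $\bar p=(E^2-m_e^2)^{1/2}$. Then
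\begin{align}
\mathcal D&=\Big[1+\frac{\vec\alpha\cdot(\hat{\vec p}_1+\hat{\vec p}_2)}{2E}\Big]\mathcal D_0+\mathcal D_1,\\
\mathcal D_0&=\frac{i\bar p\,e^{i\bar pd}(4r_1r_2)^{ia}}{8\pi^2r_1r_2}\int\d^2u\;e^{i\bar p\,d\,u^2/(2r_1r_2)}\,S_E(\bm u-\bm b),\\
S_E(\bm b)&=b^{-2ia}\exp\frac{i\pi a^2}{2Eb},
\end{align}
where $S_E$ is understood to first order in $1/E$. The remainder $\mathcal D_1$ has relative size $(Eb)^{-2}$. Its Dirac structure is $\slashed n\gamma_\perp$, with $n$ the lightlike vector along the line.

We must check that $\mathcal D_1$ still drops out when the boson is massive. It is of second order, so it could contribute at first order only by multiplying a vertex matrix of size $\omega$.
\begin{itemize}
\item For transverse polarization, the only such matrix is $\omega\slashed n\slashed e$. The product vanishes because $\slashed n^2=0$. The mass changes $\slashed k$ only by $\mathcal O(m^2/\omega)$.
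\item For longitudinal polarization, current conservation allows the choice $e=(0,\frac m\omega\,\vec k/|\vec k|)$. The vertex is then $\mathcal O(m)$ and contains no large matrix.
\end{itemize}
The purely kinematic corrections are even in the angles, by rotational symmetry about $\vec k$. The trace is therefore the same bilinear form in $\mathcal D_0(E)$ and $\mathcal D_0^*(E')$ as at leading power.

The phase $(4r_1r_2)^{ia}$ cancels in this bilinear form. What is left of $\mathcal D_0$ is free small-angle propagation through a thin screen $S_E$. The only change at first order is thus
\[
S(\bm b+x\bm r)-S(\bm b)\;\longrightarrow\;S_{E'}(\bm b+x\bm r)-S_E(\bm b)
\]
in Eq.~\eqref{eq:thin}. We expand the squared modulus and substitute $\bm b\to-\bm b-\bm\rho$ in the $1/E'$ term. This adds to $-\Sigma(\rho)$ the quantity
\begin{equation}
\pi a^2\Big(\frac1E+\frac1{E'}\Big)\int\frac{\d^2b}{b}\,\sin\Big(2a\ln\frac{|\bm b+\bm\rho|}{b}\Big),
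\end{equation}
where the azimuthal integral is taken first.

In terms of $\zeta$, the integral is $\rho\,\mathrm{Im}\int\d^2\zeta\,|\zeta|^{2ia}|1-\zeta|^{-3}$. We use the analytically continued beta integral
\[
\int\d^2\zeta\,|\zeta|^{2u-2}|1-\zeta|^{2v-2}=\frac{\pi\,\Gamma(u)\Gamma(v)\Gamma(1-u-v)}{\Gamma(1-u)\Gamma(1-v)\Gamma(u+v)}
\]
at $u=1+ia$ and $v=-\frac12$. The result is $4\pi\rho\,\mathrm{Re}\,g$, where
\begin{equation}
g=a\,\frac{\Gamma(1-ia)\,\Gamma(\frac12+ia)}{\Gamma(1+ia)\,\Gamma(\frac12-ia)},\qquad \mathrm{Re}\,g=0.267\quad\text{for tungsten}.
\end{equation}
This impact parameter integral is the same as for real photons~\cite{LMSS}. The mass dependence comes from $w(r)$. Using the $n=2$ moments of Eq.~\eqref{eq:moments} and $B/\eta^2=1+\xi^2-c$, we find
\begin{equation}
\boxed{\;\Pi=\frac{\pi^3}{4}\,\mathrm{Re}\,g\;\frac{(1+\xi)\,\eta}{xE'}\;\frac{1+\xi^2-c/4}{1+\xi^2-c/3}\;}
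\label{eq:Pi}
\end{equation}
This term is odd in $a$, so it changes sign for a positron beam.

\subsection{Extended Nuclei}
\label{sec:extended}

For heavier dark photons, $\eta R$ is no longer small. Eq.~\eqref{eq:Cspec} still holds at leading power, provided $q_zR\ll1$. With the $n=3$ moments it reads
\begin{equation}
\frac{\d\sigma}{\d\xi}=\frac{\d\sigma_{\rm Born}}{\d\xi}-\frac{4\eps^2\alpha a^2x}{\eta^2}\,\mathcal N f_{\rm eff},\qquad
f_{\rm eff}=\frac{\int\d^2r\,w\,\Sigma(xr)}{4\pi a^2x^2\int\d^2r\,w\,r^2}.
\end{equation}
The Born term now contains the nuclear form factor. Let $T(\bm b)\ge0$ be the charge density projected along the beam, normalized to one, and define $b_0$ by $\pi b_0^2=1/\max T$. Then, for every profile and every $Z\alpha$,
\begin{equation}
\boxed{\;0\le f_{\rm eff}\le\min\bigg\{f,\ \frac{8}{15}\Big(\frac{ax}{\eta b_0}\Big)^2\bigg\}\;}
\label{eq:bracket}
\end{equation}

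\paragraph{Lower bound.} Both $G$ and $w$ are non-negative.

\paragraph{First upper bound.} The function $G$ is convex, since $G''=2(1-\cos u)\ge0$. The phase is an average of point-charge phases, $\chi(\bm b)=\int\d^2b'\,T(\bm b')\,\chi_{\rm pt}(\bm b-\bm b')$. Jensen's inequality gives
\[
G\big(\chi(\bm b+\bm\rho)-\chi(\bm b)\big)\le\int\d^2b'\,T(\bm b')\,G\big(\chi_{\rm pt}(\bm b-\bm b'+\bm\rho)-\chi_{\rm pt}(\bm b-\bm b')\big).
\]
Integrating over $\bm b$ yields $\Sigma\le\Sigma_{\rm pt}$, and hence $f_{\rm eff}\le f$. Fatou's lemma gives the opposite inequality in the limit $R\to0$. This also justifies the point-charge limit taken after Eq.~\eqref{eq:parseval}.

\paragraph{Second upper bound.} We use $G(u)\le u^4/12$ and write the phase difference as the average of $\bm\rho\cdot\nabla\chi$ along the segment from $\bm b$ to $\bm b+\bm\rho$. Jensen's inequality and the azimuthal average $\langle\cos^4\varphi\rangle=3/8$ give
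\[
\Sigma(\rho)\le\frac{\rho^4}{32}\int\d^2b\,|\nabla\chi|^4 .
\]
By Gauss's law, $|\nabla\chi|\le2a\min(b/b_0^2,\,1/b)$, so $\Sigma\le2\pi a^4\rho^4/(3b_0^2)$. Finally, Eq.~\eqref{eq:moments} implies $\int w\,r^4\le\frac{16}{5\eta^2}\int w\,r^2$. This completes the proof of Eq.~\eqref{eq:bracket}.

\medskip
At leading power, one-photon exchange therefore always overestimates the spectrum, and the excess is largest for a point charge. A uniform sphere has $b_0^2=2R^2/3$. For LDMX with $m=100$~MeV and $\xi=0.1$, this gives $f_{\rm eff}\le0.16$.

\subsection{Results}

Table~\ref{tab:BH} evaluates Eq.~\eqref{eq:spectrum} at the central energy of the \Loh{} signal region and at a typical LDMX recoil energy. The last column compares it with unscreened one-photon exchange, which is the coherent BH cross section of Ref.~\cite{SDG} up to power corrections.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
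\toprule\toprule
Setup & $m$ [MeV] & $\eta$ [MeV] & $\Lambda_0$ & $\Lambda$ & $\Pi$ & $\dfrac{\Pi-2f}{\Lambda}$ & $\dfrac{\Lambda-2f+\Pi}{\Lambda_0}$\\
\midrule
\Loh & 1 & 0.52 & 9.52 & 7.19 & 0.02 & $-7.5\%$ & 0.70\\
$E=3.2$ GeV & 3 & 0.63 & 9.14 & 7.39 & 0.03 & $-7.2\%$ & 0.75\\
$E'=50$ MeV & 10 & 1.35 & 7.61 & 7.32 & 0.06 & $-6.8\%$ & 0.90\\
 & 30 & 3.78 & 5.55 & 5.54 & 0.18 & $-6.9\%$ & 0.93\\
\midrule
LDMX, $E=8$ GeV & 1 & 0.56 & 14.92 & 7.95 & 0.00 & $-7.1\%$ & 0.49\\
$E'=0.8$ GeV & 10 & 3.20 & 11.43 & 10.41 & 0.01 & $-5.3\%$ & 0.86\\
\bottomrule\bottomrule
\end{tabular}
\caption{Terms in the angle-integrated spectrum for tungsten, where $2f=0.563$. The last two columns give the effect of multi-photon exchange alone and its combined effect with screening.}
\label{tab:BH}
\end{table}

We estimate the omitted nuclear-size terms in the bracket of Eq.~\eqref{eq:spectrum} as $(\eta R)^2\ln^2(\eta R)$. This is about $1\%$ of the rate in the two rows with $\eta>3$~MeV, and at most $0.3\%$ in the others. The Yukawa model affects only $\Lambda$.

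For $m=10$~MeV, Ref.~\cite{SDG} finds the diffractive signal to be several orders of magnitude below the coherent one. Multi-photon exchange is thus a much larger correction. It is also comparable to the $1$--$10\%$ many-body uncertainty that Ref.~\cite{GrayScalesi} quotes for the elastic channel on lighter nuclei.

\section{Emission from the Nucleus: Virtual Compton Scattering}
\label{sec:VCS}

This section works at $\mathcal O(\alpha^3\eps^2)$, the order of Ref.~\cite{SDG}. In VCS the electron emits a photon of energy $\omega$ and virtuality $Q^2\simeq EE'\theta_e^2$, which converts to an $A'$ on the nucleus. The \Loh{} selections $E'<75$~MeV and $\theta_e<0.25$ imply $\omega\simeq3.15$~GeV and $Q^2\lesssim0.015$~GeV$^2$. For $m\le100$~MeV, both bosons are nearly real on the hadronic scale. The subprocess is then close to ordinary nuclear Compton scattering, however far off shell the intermediate nucleus is.

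\subsection{The Forward Amplitude}

The optical theorem fixes the absorptive part of the forward Compton amplitude $F$, with all intermediate states included~\cite{Bauer}. Ref.~\cite{JaeckelPhan} uses the same input for a timelike Compton background at Belle~II. With the photoabsorption cross section $\sigma_{\gamma A}\approx20$~mb of a nucleus with $A=184$,
\begin{equation}
\mathrm{Im}\,F=\frac{\omega\,\sigma_{\gamma A}}{4\pi}\approx2.5\ \text{fm},\qquad
|F_{\rm Born}|=\frac{Z^2\alpha}{M}=0.046\ \text{fm},
\end{equation}
where $M=171$~GeV is the nuclear mass. The physical amplitude is about fifty times the Born term and grows with $\omega$. It cannot be described by multiplying the Born term with a damping factor. What limits the cross section is the nuclear form factor in the \emph{total} momentum transfer $q$.

In the impulse approximation~\cite{Bauer}, the elastic Compton cross section is
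\[
\frac{\d\sigma_{\rm el}}{\d^2q}=(1+\beta^2)\Big(\frac{A\sigma_{\gamma N}}{4\pi}\Big)^2|\tilde T(\bm q)|^2 .
\]
Here $\sigma_{\gamma N}$ is the photoabsorption cross section of a nucleon, $\beta$ is the ratio of real to imaginary parts of its forward amplitude, and $\tilde T$ is the Fourier transform of the normalized projected nucleon density. A uniform sphere has $\int\d^2b\,T^2=9/(8\pi R^2)$, so
\begin{equation}
\sigma_{\rm el}=(1+\beta^2)\,\frac{9(A\sigma_{\gamma N})^2}{32\pi R^2}\lesssim0.154\ \text{mb}.
\label{eq:sigmael}
\end{equation}
We have rounded the inputs at $3$~GeV up to $\sigma_{\gamma N}=0.14$~mb and $\beta^2=0.2$. Nuclear shadowing lowers the result further~\cite{Bauer}.

\subsection{Upper Limit on the Signal Contribution}

The squared VCS amplitude factorizes into a photon flux and the cross section $\sigma_T+\epsilon_L\sigma_L$ for converting the virtual photon to an $A'$, where $\epsilon_L$ is the ratio of longitudinal to transverse flux~\cite{Budnev}. We define
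\begin{equation}
\kappa^2=\sup\,\frac{\sigma_T+\epsilon_L\sigma_L}{\eps^2\sigma_{\rm el}},
\end{equation}
with the supremum taken over the accepted electrons. The flux is Eq.~\eqref{eq:LFWF} at $m=0$, $\eps=1$ and $\bm P=\bm P'=\bm p$. Using $x^4m_e^2\le(1+\xi^2)x^2m_e^2$ and integrating up to $p_c=E'\theta_e^{\max}$ gives
\begin{equation}
\frac{\d\sigma_{\rm VCS}}{\d\xi}\le\kappa^2\eps^2\sigma_{\rm el}\,\frac{\alpha(1+\xi^2)}{2\pi x}\,\ln\Big(1+\frac{p_c^2}{x^2m_e^2}\Big).
\label{eq:vcsrate}
\end{equation}
The Cauchy-Schwarz inequality on the accepted phase space bounds the interference with BH, whatever the relative phase. Therefore
\begin{equation}
\boxed{\;\bigg|\frac{\d\sigma_{\rm BH+VCS}}{\d\sigma_{\rm BH}}-1\bigg|\le2\sqrt{\mathcal R}+\mathcal R,\qquad \mathcal R=\frac{\d\sigma_{\rm VCS}/\d\xi}{\d\sigma_{\rm BH}/\d\xi}\;}
\label{eq:vcsbound}
\end{equation}

The value of $\kappa$ is a hadronic input that we do not derive from first principles. Current conservation gives $\kappa\to1$ as $m,Q\to0$, and the lightest hadronic state in the photon channel has mass $2m_\pi$. In diagonal vector dominance~\cite{Bauer}, a state of mass $M_V\ge2m_\pi$ rescales its share of the transverse amplitude by $M_V^4/[(M_V^2+Q^2)(M_V^2-m^2)]$. This factor is below $1.15$ for $m\le100$~MeV. We therefore take $\kappa\simeq1$. The limit grows essentially linearly with $\kappa$.

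\subsection{Results}

For \Loh{} at $E'=50$~MeV, Eqs.~\eqref{eq:sigmael} and \eqref{eq:vcsrate} give $\d\sigma_{\rm VCS}/\d\xi\lesssim1.2\,\kappa^2\eps^2\ \mu$b.

The denominator of $\mathcal R$ is the Born part of Eq.~\eqref{eq:spectrum} minus the tail $p>p_c$. Screening is negligible in this tail. For $\xi\ll1$ and $t_c=1+p_c^2/\eta^2$, Eq.~\eqref{eq:recoil} gives the tail as
\[
\frac{2\eps^2\alpha a^2x}{\eta^2}\Big[\Lambda_0\Big(\frac1{t_c}-\frac c{t_c^2}+\frac{2c}{3t_c^3}\Big)-c\Big(\frac1{t_c}-\frac3{t_c^2}+\frac2{t_c^3}\Big)\Big].
\]
Table~\ref{tab:VCS} shows the resulting limits. At $m=100$~MeV the BH formula has power corrections that may reach a few tens of percent, but these enter the limit only under a square root. Even $\kappa=10$ would change the signal by less than $4\%$ for $m\le30$~MeV.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule\toprule
$m$ [MeV] & 1 & 10 & 30 & 100\\
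\midrule
$\eps^{-2}\,\d\sigma_{\rm BH}/\d\xi$ [b] & 42 & 4.7 & 0.39 & 0.011\\
Limit on $\mathcal R$ & $2.8\cdot10^{-8}$ & $2.5\cdot10^{-7}$ & $3.0\cdot10^{-6}$ & $1.1\cdot10^{-4}$\\
Limit on the signal change & $0.033\%$ & $0.10\%$ & $0.35\%$ & $2.1\%$\\
\bottomrule\bottomrule
\end{tabular}
\caption{Limits on coherent VCS and its interference with BH for \Loh, with $E'=50$~MeV, $\theta_e<0.25$ and $\kappa=1$. No cut is placed on the nuclear virtuality.}
\label{tab:VCS}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

We have extended the coherent dark bremsstrahlung signal from one-photon exchange to all orders in $Z\alpha$. For $\eta R\ll1$, the recoil distribution and the energy spectrum have closed forms, and the spectrum includes its first power correction. For any nuclear profile, the leading-power Coulomb correction to the spectrum lies between zero and its point-charge value.

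These results revise the conclusion of Ref.~\cite{SDG} in two ways. First, unscreened one-photon exchange overestimates the signal. Multi-photon exchange removes $5$--$8\%$ at the points considered, and together with screening the reduction at $m=1$~MeV reaches $30\%$ for \Loh{} and $50\%$ for LDMX. Second, the neglect of coherent VCS no longer rests on damping at large virtuality, which the optical theorem excludes. It follows from the size of real nuclear Compton scattering, provided the amplitude does not change by a large factor below the two-pion threshold.

Some contributions lie outside this work. We have not recomputed the wide-angle photon background or quasi-elastic scattering. QED radiative corrections, including photon to dark photon conversion through an electron loop, are omitted, as is scattering on atomic electrons. The power correction $\Pi$ is derived only for the angle-integrated spectrum with $\eta R\ll1$. Finally, $\kappa$ becomes large near the vector meson masses, where emission from the target can be an important signal~\cite{STZ}.

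\appendix
\section{Recoil Integrals}
\label{app:integrals}

The Born term of Eq.~\eqref{eq:master} requires
\begin{equation}
\frac{j_1}{D^2}=\int\frac{\d^2q}{\pi}\frac{q^2}{(q^2+q_0^2)^2D_1D_2},\qquad
\frac{j_2}{D^4}=\int\frac{\d^2q}{\pi}\frac{(1/D_1-1/D_2)^2}{(q^2+q_0^2)^2}.
\end{equation}
Both integrals are logarithmic at small $q$. Since $q_0\ll\eta$, we may evaluate $q_0$ at $\bm q=0$. We may also replace it by a sharp cutoff $q>\lambda$, with $\ln\lambda^2=\ln q_0^2+1$.

We invert the integration variable, $\bm u=D\bm q/q^2$. Then $\d^2q=D^2\d^2u/u^4$ and $D_i=D\,d_i/u^2$, where
\begin{equation}
d_1=(\bm u-\bm p)^2+\eta^2,\qquad d_2=(\bm u-\xi\bm p)^2+\xi^2\eta^2 .
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote $\int\d^2u/\pi$ over $u<U=D/\lambda$. The integrals become
\begin{equation}
j_1=\Big\langle\frac{u^2}{d_1d_2}\Big\rangle,\qquad
j_2=\Big\langle\frac{u^4}{d_1^2}\Big\rangle+\Big\langle\frac{u^4}{d_2^2}\Big\rangle-2\Big\langle\frac{u^4}{d_1d_2}\Big\rangle .
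\label{eq:jinv}
\end{equation}
Set $L=\ln(U^2/\eta^2)$, which is Eq.~\eqref{eq:ell} without the term $-2f$. For large $U$, $\langle1/d_1\rangle=L$ and $\langle\bm u/d_1\rangle=\bm p\,(L-1)$, where the $-1$ is the surface term from shifting $\bm u$. Substituting $u^2=d_1+2\bm p\cdot\bm u-D$ gives
\begin{align}
\langle u^2/d_1\rangle&=U^2+(p^2-\eta^2)L-2p^2,\\
\langle u^4/d_1^2\rangle&=U^2+(4p^2-2\eta^2)L-10p^2+D^2/\eta^2 .
\end{align}
The integrals with $d_2$ follow from $\bm p\to\xi\bm p$, $\eta\to\xi\eta$ and $L\to L-2\ln\xi$.

The mixed terms reduce through $d_2-\xi d_1=x(u^2-\xi D)$, which implies
\begin{equation}
\frac{u^2}{d_1d_2}=\frac1x\Big(\frac1{d_1}-\frac\xi{d_2}\Big)+\frac{\xi D}{d_1d_2}.
\label{eq:partial}
\end{equation}
A Feynman parameter gives
\begin{equation}
\Big\langle\frac1{d_1d_2}\Big\rangle=\int_0^1\frac{\d v}{v(1-v)x^2p^2+v\eta^2+(1-v)\xi^2\eta^2}=\frac{Y}{\xi\eta^2},
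\end{equation}
with $Y$ as in Eq.~\eqref{eq:Y}. This proves Eq.~\eqref{eq:j1} with $L$ in place of $\ell$. Multiplying Eq.~\eqref{eq:partial} by $u^2$ gives
\begin{equation}
\Big\langle\frac{u^4}{d_1d_2}\Big\rangle=U^2+(1+\xi+\xi^2)\big[(p^2-\eta^2)L-2p^2\big]+\frac{2\xi^3}{x}(p^2-\eta^2)\ln\xi+\xi D\,j_1 .
\end{equation}
The $U^2$ terms cancel in Eq.~\eqref{eq:jinv}, and the remainder is Eq.~\eqref{eq:j2}, again with $L$ in place of $\ell$. Adding the Coulomb term \eqref{eq:Cterm} replaces $L$ by $\ell=L-2f$.

As a check, changing variables from $t=D/\eta^2$ to $y$ gives
\[
\int_1^\infty\!\frac{\d t}{t}\,Y=-2\ln x-\frac{2\xi}{x}\ln\xi,\qquad
\int_1^\infty\!\frac{\d t}{t^2}\,Y=\frac13+\frac{x^2}{3\xi}\ln x-\frac{\xi(3-\xi)}{3x}\ln\xi .
\]
With these, the $p^2$ integral of Eq.~\eqref{eq:recoil} at $\mu=0$ reproduces the leading power of Eq.~\eqref{eq:spectrum}, which was obtained in the opposite order of integration.

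\end{document}
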